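\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand\Def[1]{{\bf #1}}
\newcommand\vol{\operatorname{vol}}
\newcommand\conv{\operatorname{conv}}
\newcommand\den{\operatorname{den}}
\newcommand\bd{\operatorname{bd}}
\newcommand\ehr{\operatorname{ehr}_\mathbb{Z}}
\newcommand\realehr{\operatorname{ehr}_\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bp{\mathbf{p}}
\newcommand\bt{\mathbf{t}}
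\newcommand\bv{\mathbf{v}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bxi{\boldsymbol{\xi}}
\newcommand\bzero{\mathbf{0}}
\newcommand\Kb{\mathsf{K}}
\newcommand\Lb{\mathsf{L}}
\newcommand\Bb{\mathsf{B}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Ehrhart Theory for Round Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of lattice points in the integral dilates of a rational polytope is a
quasipolynomial, and so is the number in its real dilates. We ask which convex bodies share
these properties. Our main result says that, in dimension $d\ge 10$, the integral counting
function is almost arbitrary: every convex body of volume $V$ can be approximated by $C^\infty$
bodies of positive curvature whose $n$th dilates contain exactly $f(n)$ lattice points for all
large $n$, where $f(n)=Vn^d+o(n^{d-2})$ is any prescribed integer sequence. In particular,
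there are such bodies with an Ehrhart polynomial. We show that there are none in the plane.
For real dilates, quasipolynomiality characterizes the multiples of rational polytopes among
the bodies with the origin in their interior; without this assumption it does not even
force the body to be a polytope.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Kb\subseteq\RR^d$ be a \Def{convex body}, that is, a compact convex set with nonempty
interior, and consider the counting functions
\[
 \ehr(\Kb;n)\coloneqq\left|n\Kb\cap\ZZ^d\right|\quad(n\in\ZZ_{>0})
 \qquad\text{and}\qquad
 \realehr(\Kb;\lambda)\coloneqq\left|\lambda\Kb\cap\ZZ^d\right|\quad(\lambda\in\RR_{>0})\,.
\]
Ehrhart~\cite{ehrhart} proved that $\ehr(\Kb;n)$ is a polynomial when $\Kb$ is a lattice
polytope. When $\Kb$ is a rational polytope, it is a \Def{quasipolynomial}: a polynomial in $n$
whose coefficients are functions of $n$ with a common period. Linke~\cite{linke} and
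Baldoni--Berline--K\"oppe--Vergne~\cite{bbkv} extended the latter statement to
$\realehr(\Kb;\lambda)$, and Beck--Elia--Rehberg~\cite{ber} recast it in terms of generating
functions; see also~\cite{caochen}.

This paper is about the converse. If a counting function of $\Kb$ looks like that of a
polytope, what can we say about $\Kb$? It is known that one cannot recover the arithmetic of
the vertices. A rational polytope with large denominator can have a polynomial counting
function, a phenomenon called \Def{period collapse}~\cite{haasemcallister,mcallisterwoods}.
So can an irrational polytope; for instance,
\begin{equation}\label{eq:interval}
 \ehr\left([\alpha,\alpha+1];n\right)\ =\ n\qquad\text{for irrational }\alpha\,,
\end{equation}
and Cristofaro-Gardiner--Li--Stanley~\cite{cgls} found much subtler examples among
triangles. On the other hand, the counting functions of sufficiently many \emph{translates}
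determine a rational polytope~\cite{royer}, and even a convex body up to integer
translation~\cite{freyerhofstaetter}.

The examples of collapse that we are aware of are all polytopes, and one would expect
curvature to rule out anything similar. Call a convex body \Def{round} if its boundary is
$C^\infty$ and has positive Gaussian curvature everywhere. Counting lattice points in a round
body is the natural generalization of the Gauss circle problem. If $\Kb$ is round, has volume
$V$, and contains the origin in its interior, then
\begin{equation}\label{eq:classical}
 \realehr(\Kb;\lambda)-V\lambda^d\ =\ O\!\left(\lambda^{d-2+\frac{2}{d+1}}\right)
 \qquad\text{but}\qquad
 \realehr(\Kb;\lambda)-V\lambda^d\ \ne\ o\!\left(\lambda^{\frac{d-1}2}\right).
\end{equation}
The upper bound is due to Hlawka~\cite{hlawka} and holds for any position of the origin; for
the lower bound and later improvements of both, see the survey~\cite{ikkn}.

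Our main result says that, along integral dilates, the error term in~\eqref{eq:classical} can be
removed entirely. In fact it can be prescribed, and this can be done near any given shape.

\begin{theorem}\label{thm:main}
Let $d\ge10$, let $\Kb_0\subseteq\RR^d$ be a convex body of volume $V$, and let $\eps>0$. There
is a constant $c>0$ with the following property. For every function $f\colon\ZZ_{>0}\to\ZZ$ with
\[
 \left|f(n)-Vn^d\right|\ \le\ c\,n^{d-2}\qquad\text{for all large }n\,,
\]
there is a round body $\Kb$ of volume $V$, within Hausdorff distance $\eps$ of $\Kb_0$, such that
\[
 \ehr(\Kb;n)\ =\ f(n)\qquad\text{for all large }n\,.
\]
\end{theorem}

The hypothesis holds whenever $f(n)=Vn^d+o(n^{d-2})$. By~\eqref{eq:classical}, the exponent
$d-2$ cannot be increased by more than $\frac2{d+1}$. Thus the counting function of a round body
can be, say, $\lfloor Vn^d\rfloor$ plus the $n$th prime, or a noncomputable sequence. Any two
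convex bodies of equal volume have arbitrarily small perturbations with the same counting
function for large $n$. The consequences closest to Ehrhart theory are the following.

\begin{corollary}\label{cor:poly}
Let $d\ge10$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every integer-valued quasipolynomial $Vn^d+c_{d-3}(n)\,n^{d-3}+\dots+c_0(n)$ with
constant $V>0$ equals $\ehr(\Kb;n)$ for some round body $\Kb\subseteq\RR^d$ and all large $n$.
\item The round bodies whose counting function is eventually a quasipolynomial are dense among
all convex bodies in $\RR^d$.
\item There are a round body $\Lb\subseteq\RR^d$ and $W\in\ZZ_{>0}$ such that
$\ehr(\Lb;n)=Wn^d+1$ for \emph{all} $n\in\ZZ_{>0}$.
\end{enumerate}
\end{corollary}

Some restriction on the dimension is necessary: in the plane, the lower bound
in~\eqref{eq:classical} survives the passage to integral dilates.

\begin{theorem}\label{thm:plane}
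If $\Kb\subseteq\RR^2$ is a round body of area $V$, then $\ehr(\Kb;n)-Vn^2\ne o(\sqrt n)$.
Consequently, $\ehr(\Kb;n)$ is not eventually a quasipolynomial.
\end{theorem}

We do not settle the dimensions $3\le d\le9$.

For real dilates the answer depends on the position of the origin, which also governs the
theory in~\cite{ber}. Here we allow a quasipolynomial to have any positive real period, and we
impose no regularity on its coefficient functions.

\begin{theorem}\label{thm:real}\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $\Kb\subseteq\RR^d$ be a convex body with $\bzero$ in its interior. Then
$\realehr(\Kb;\lambda)$ is eventually a quasipolynomial if and only if $\Kb$ is a real multiple
of a rational polytope.
\item For $d\ge11$ there are convex bodies $\Kb\subseteq\RR^d$, both with $\bzero\in\partial\Kb$
and with $\bzero\notin\Kb$, that are not polytopes and for which $\realehr(\Kb;\lambda)$ is a
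quasipolynomial of period~$1$.
\end{enumerate}
\end{theorem}

Part~(i) is a short application of a lemma of Thurston~\cite{thurston}, and part~(ii) follows from
Corollary~\ref{cor:poly}.

The idea behind Theorem~\ref{thm:main} is that a rational paraboloid carries on the order of
$n^{d-2}$ points of denominator $n$, and that each of them can be expelled from the body by a
dent as small as we like. A dent changes the count for all later $n$ as well, and the general
bound~\eqref{eq:classical} for this side effect is larger than the supply of points available to
repair it. We therefore shape each dent so that its slices parallel to the tangent plane are
ellipsoids. The optimal error term for ellipsoids then bounds the side effect by an arbitrarily
small multiple of $n^{d-2}$. Building a convex curve so that it captures many rational points
goes back to Jarn\'ik~\cite{jarnik}; see also~\cite{plagne}. Slicing is a standard tool for
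bodies of revolution and paraboloids~\cite{chamizo,chamizopastor}, and averaging over
translations is due to Kendall~\cite{kendall}.

Section~\ref{sec:balls} collects what we need about lattice points in balls. In
Section~\ref{sec:cap} we approximate $\Kb_0$ by a round body whose error term comes from a single
parabolic cap. Section~\ref{sec:switches} introduces the dents and proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:poly}. Sections~\ref{sec:plane}
and~\ref{sec:real} treat the plane and real dilates.

\section{Balls}\label{sec:balls}

In Sections~\ref{sec:balls}--\ref{sec:switches} we fix $d\ge10$ and put $k\coloneqq d-1$. We write
points of $\RR^d$ as $\bx=(\bx',x_d)$ with $\bx'\in\RR^k$, and we refer to $x_d$ as the
\Def{height}. Let $\omega$ be the volume of the unit ball in $\RR^k$, and let
$e(\alpha)\coloneqq\exp(2\pi i\alpha)$. We will use that a sufficiently $C^2$-small smooth
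perturbation of the boundary of a round body again bounds a round body.

We need three results from the literature. The first is the theorem of
Bentkus--G\"otze~\cite{bentkusgoetze}: for every lattice $\Lambda\subseteq\RR^k$, $k\ge9$, there
is a constant $C_\Lambda$ such that every closed ball $\Bb$ of radius $R\ge0$, with arbitrary
center, satisfies
\begin{equation}\label{eq:bg}
 \left|\,|\Bb\cap\Lambda|-\frac{\omega R^k}{\det\Lambda}\right|\ \le\ C_\Lambda\left(1+R^{k-2}\right).
\end{equation}
Letting the radius tend to $R$ from below, we see that the boundary of $\Bb$ contains at most
$2C_\Lambda(1+R^{k-2})$ points of $\Lambda$.

The second is Kendall's mean-square bound~\cite{kendall}. It follows from Parseval's identity
and the decay of the Fourier transform of a round body~\cite{herz,hlawka}. If
$\Lb\subseteq\RR^j$ is round, then for $\lambda\ge0$
\begin{equation}\label{eq:kendall}
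 \int_{[0,1]^j}\Bigl(\left|(\lambda\Lb+\bt)\cap\ZZ^j\right|-\lambda^j\vol(\Lb)\Bigr)^2\,d\bt
 \ \le\ C_\Lb\,(1+\lambda)^{j-1}.
\end{equation}

The third is Hardy's formula (see~\cite{hardy} and~\cite[Chapter~12]{grosswald}) for the number
$r(m)$ of $\by\in\ZZ^k$ with $|\by|^2=m$. With $\kappa(m)\coloneqq\frac k2\,\omega\,m^{k/2-1}$,
\begin{equation}\label{eq:hardy}
 r(m)\ =\ \kappa(m)\sum_{q\ge1}\ \sum_{a\in(\ZZ/q\ZZ)^\times}
 \left(\frac{G(a,q)}q\right)^{k}e\!\left(-\frac{am}q\right)+O\!\left(m^{k/4}\right).
\end{equation}
Here the Gauss sum $G(a,q)$ has absolute value $\sqrt q$ if $q$ is odd, $0$ if
$q\equiv2\bmod4$, and $\sqrt{2q}$ if $4\mid q$.

The next lemma shows that the volume of a large ball of integral squared radius lies well
between the lattice point counts of the open and the closed ball.

\begin{lemma}\label{lem:margin}
For all large $m\in\ZZ$,
\[
 \frac67\ \le\ \frac{r(m)}{\kappa(m)}\ \le\ \frac87
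 \qquad\text{and}\qquad
 \frac14\ \le\ \frac{r(0)+\dots+r(m)-\omega m^{k/2}}{\kappa(m)}\ \le\ \frac34\,.
\]
\end{lemma}

\begin{proof}
Besides $q=1$, only odd $q\ge3$ and multiples $q$ of $4$ contribute to~\eqref{eq:hardy}. Put
$\nu=q$ in the first case and $\nu=\frac q2$ in the second, so that $\nu$ runs once through the
integers $\ge2$. There are at most $\nu$ residues $a$, and each satisfies
\[
 \left|\frac{G(a,q)}{q}\right|^k\le\nu^{-9/2}
 \qquad\text{and}\qquad
 \frac1{|\sin(\pi a/q)|}\le\frac1{\sin(\pi/q)}\le\frac{\nu}{\sqrt2}\,.
\]
So the double sum in~\eqref{eq:hardy} differs from $1$ by at most
$\zeta(\frac72)-1<0.13<\frac17$. This gives the first claim.

For the second we sum~\eqref{eq:hardy} over $1,\dots,m$. The terms with $q=1$ add up to
$\omega m^{k/2}+\frac12\kappa(m)+o(\kappa(m))$. The error terms add up to $O(m^{k/4+1})$, which is
$o(\kappa(m))$ because $k>8$. As $\kappa$ is increasing, partial summation gives
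\[
 \left|\sum_{j=1}^m\kappa(j)\,e\!\left(-\frac{aj}q\right)\right|\ \le\ \frac{\kappa(m)}{|\sin(\pi a/q)|}
 \qquad\text{for }q>1.
\]
Thus the terms with $q>1$ contribute at most $\frac1{\sqrt2}(\zeta(\frac52)-1)\,\kappa(m)$ in
absolute value, and $\frac1{\sqrt2}(\zeta(\frac52)-1)<0.242<\frac14$.
\end{proof}

To add up volumes of slices we use a consequence of Poisson summation. If $j\ge2$, the function
$A\in C^j(\RR)$ has compact support, and $\int A=0$, then for all $s_0\in\RR$ and $\Delta>0$
\begin{equation}\label{eq:quadrature}
 \left|\sum_{s\in s_0+\Delta\ZZ}A(s)\right|\ \le\ \Delta^{j-1}\int_\RR\left|A^{(j)}\right|.
\end{equation}

\section{A Parabolic Cap}\label{sec:cap}

An \Def{affine unimodular map} is an element of $\mathrm{GL}_d(\ZZ)\ltimes\ZZ^d$. These maps
preserve volume, roundness, and $\ehr$. We first show that, up to such a map, every convex body
is close to one whose top is a piece of a very simple paraboloid.

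\begin{lemma}\label{lem:model}
Let $\Kb_0\subseteq\RR^d$ be a convex body of vol-ume $V$. Arbitrarily close to $\Kb_0$ there is a
round body of volume $V$ that has an affine unimodular image $\Kb_1$ with
\begin{equation}\label{eq:model}
 \Kb_1\cap\{x_d\ge h-3\eta\}\ =\ \left\{\bx:\ h-3\eta\le x_d\le h-\tfrac1N|\bx'|^2\right\}
\end{equation}
for some $\eta>0$, $N\in\ZZ_{>0}$, and $h\in\frac1N\ZZ$.
\end{lemma}

\begin{proof}
Fix a small $\alpha>0$. Approximate $\Kb_0$ by a body $\Lb=\{F\le0\}$, where $F$ is a smooth
function on $\RR^d$ with positive definite Hessian. Choose a large prime $q$ and a point
$\bp=(\bp',h)\in\frac1q\ZZ^d$ in the interior of $\Lb$, with $h\notin\ZZ$ and $h$ close to the
maximal height on $\Lb$. We can make these choices so that
$\Lb_0\coloneqq\Lb\cap\{x_d\le h\}$ is as close to $\Kb_0$ as we wish. In particular we may assume
\begin{equation}\label{eq:ivt}
 (1-\alpha)^d\vol(\Lb_0)\ <\ V\ <\ (1+\alpha)^d\vol(\Lb_0)\,.
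\end{equation}
Since $h$ generates $\frac1q\ZZ/\ZZ$, we have $\bp'=h\,\bb_1+\bb_0$ for some
$\bb_0,\bb_1\in\ZZ^k$. For a multiple $N$ of $q$ and $s\in[1-\alpha,1+\alpha]$, put
\[
 P(\bx)\coloneqq x_d-h+\tfrac1N\left|\bx'-x_d\bb_1-\bb_0\right|^2
 \qquad\text{and}\qquad
 F_s(\bx)\coloneqq F\left(\bp+\tfrac1s(\bx-\bp)\right).
\]
Let $0<\delta<|F(\bp)|$, and let $\theta$ be a smooth convex function on $\RR$ with
$\theta(y)=|y|$ for $|y|\ge\delta$. The smoothed maximum
\[
 H_s\ \coloneqq\ \tfrac12\bigl(F_s+P+\theta(F_s-P)\bigr)
\]
is smooth and convex, and it lies between $\max(F_s,P)$ and $\max(F_s,P)+\delta$. As
$N\to\infty$ and $\delta\to0$, the body $\{H_s\le0\}$ converges to $\bp+s(\Lb_0-\bp)$, uniformly
in $s$. By~\eqref{eq:ivt} and continuity, for large $N$ and small $\delta$ there is an $s$ for
which $\{H_s\le0\}$ has volume $V$. This body is close to $\Kb_0$ if $\alpha$ is small.

We check that it is round. At each point, the Hessian of $H_s$ dominates
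$\mu\nabla^2F_s+(1-\mu)\nabla^2P$, where $\mu=\frac12(1+\theta'(F_s-P))\in[0,1]$. If $\mu>0$, this
matrix is positive definite. If $\mu=0$, then $\nabla H_s=\nabla P$. The kernel of $\nabla^2P$ is
spanned by $(\bb_1,1)$, which is not orthogonal to $\nabla P$. So in both cases the Hessian of
$H_s$ is positive definite on the tangent spaces of $\{H_s=0\}$.

Finally, $H_s\ge P$ everywhere, and $H_s=P$ near $\bp$ because $F_s(\bp)-P(\bp)<-\delta$. The set
$\{P\le0,\ x_d\ge h-3\eta\}$ shrinks to $\bp$ as $\eta\to0$. Hence, for small $\eta$, the map
$\bx\mapsto(\bx'-x_d\bb_1-\bb_0,\,x_d)$ sends $\{H_s\le0\}$ to a body
satisfying~\eqref{eq:model}.
\end{proof}

Fix such a body $\Kb_1$, and define
\[
 u(\bx')\coloneqq h-\tfrac1N|\bx'|^2,\qquad
 \Omega\coloneqq\left\{\bx'\in\RR^k:\ |\bx'|^2<N\eta\right\},\qquad
 c_0\coloneqq\frac{\vol(\Omega)}N\,.
\]
The \Def{cap} is the graph of $u$ over $\Omega$. For $\ba\in\QQ^k$, let $\den(\ba)$ be the least
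$n\in\ZZ_{>0}$ with $n\,(\ba,u(\ba))\in\ZZ^d$. Then
\[
 \bd(n)\ \coloneqq\ \left|\left\{\ba\in\Omega\cap\QQ^k:\ \den(\ba)\mid n\right\}\right|
\]
is the number of lattice points on the $n$th dilate of the cap.

We have no control over the error term of the rest of $\Kb_1$. A generic translation would give
us such control, but it would also destroy the rational points on the cap. So we translate
everything except the cap, and we join the two parts by a thin collar whose horizontal slices
are balls.

\begin{proposition}\label{prop:base}
For all large $n$,
\begin{equation}\label{eq:supply}
 0.85\ \le\ \frac{\bd(n)}{c_0\,n^{d-2}}\ \le\ 1.15\,.
\end{equation}
Moreover, arbitrarily close to $\Kb_1$ there is a round body $\Kb_2$ of volume $V$, whose upper
boundary over a neighborhood of $\overline\Omega$ is the graph of $u$, such that for all large $n$
\begin{equation}\label{eq:excess}
 0.23\ \le\ \frac{\ehr(\Kb_2;n)-Vn^d}{c_0\,n^{d-2}}\ \le\ 0.77\,.
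\end{equation}
\end{proposition}

\begin{proof}
\emph{The cap.} For an integer $z$ with $n(h-\eta)<z\le nh$, the slice of $n\Kb_1$ at height $z$
is the ball with center $\bzero$ and squared radius $m_z\coloneqq n\,(Nhn-Nz)$. This is an integer,
and it is at least $n$ for all but at most one $z$. Hence Lemma~\ref{lem:margin} applies to these
slices when $n$ is large; the exceptional slice is a single point. Furthermore,
\begin{equation}\label{eq:sumkappa}
 \sum_z\kappa(m_z)\ \sim\ n^{k-1}\int_0^\eta\kappa(Ns)\,ds\ =\ c_0\,n^{d-2}.
\end{equation}
Since $\bd(n)=\sum_zr(m_z)$, this proves~\eqref{eq:supply}.

\emph{The width of the collar.} Let $0<\eta'\le\eta$ and $s_0\coloneqq h-\eta-\eta'$. Call the
\Def{discrepancy} of a subset of $\RR^k$ its number of lattice points minus its volume. There are
at most $\eta'n+1$ integers in $[ns_0,n(h-\eta)]$. By~\eqref{eq:bg}, we can fix $\eta'$ so small
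that, for large $n$, the discrepancies of any $\eta'n+1$ balls of radius at most $n\sqrt{3N\eta}$
add up to at most $0.01\,c_0n^{d-2}$ in absolute value.

\emph{The translation.} For $\bt=(\bt',t_d)\in[0,1]^d$, let $\Bb_\bt(s)\subseteq\RR^k$ be the ball
with center $\bt'$ and squared radius $N(h+t_d-s)$; it is empty if this number is negative. Put
\[
 X_n(\bt)\coloneqq\ehr(\Kb_1+\bt;n)-Vn^d\,,
\]
and let $Y_n(\bt)$ be the sum of the discrepancies of $n\,\Bb_\bt(\frac zn)$ over all integers
$z\ge ns_0$. If $\bt$ is uniformly distributed on $[0,1]^d$, then $n\bt$ is uniformly distributed
modulo $\ZZ^d$. So by~\eqref{eq:kendall}, $X_n$ has $L^2$-norm $O(n^{(d-1)/2})$, and $Y_n$ has
$L^2$-norm $O(n\cdot n^{(k-1)/2})=O(n^{d/2})$. By Chebyshev's inequality and the Borel--Cantelli
lemma, almost every $\bt$ satisfies
\begin{equation}\label{eq:generic}
 |X_n(\bt)|+|Y_n(\bt)|\ =\ O\!\left(n^{d/2+1}\right)\ =\ o\!\left(n^{d-2}\right).
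\end{equation}
We take such a $\bt$ close to $\bzero$. Then the slice of $\Kb_1+\bt$ at any height $s\ge s_0$ is
$\Bb_\bt(s)$.

\emph{The body.} Fix, independently of $\bt$, a smooth function $\chi\colon\RR\to[0,1]$ that equals
$1$ near $(-\infty,s_0]$ and $0$ near $[h-\eta,\infty)$. Fix also a smooth nonzero function
$\chi_1\ge0$ supported in $(s_0,h-\eta)$. Let $\Kb_2$ agree with $\Kb_1+\bt$ at heights $s\le s_0$,
and let its slice at height $s\ge s_0$ be
\[
 \left\{\bx'\in\RR^k:\ |\bx'-\chi(s)\,\bt'|^2\le N\bigl(h-s+\chi(s)\,t_d+\mu\,\chi_1(s)\bigr)\right\}.
\]
For $\bt=\bzero$ and $\mu=0$ this is $\Kb_1$, and the volume is strictly increasing in $\mu$. So we
can choose $\mu=\mu(\bt)$, tending to $0$ with $\bt$, such that $\vol(\Kb_2)=V$. As $\bt\to\bzero$,
the boundary of $\Kb_2$ converges to that of $\Kb_1$ in $C^2$. Thus $\Kb_2$ is round for small
$\bt$, and it has the required upper boundary.

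\emph{The count.} Let $A(s)$ be the volume of the slice of $\Kb_2$ at height $s$ minus that of
$\Kb_1+\bt$. This function has compact support and integral zero, and it is $C^3$ because
$\frac k2>3$. Comparing $n\Kb_2$ with $n(\Kb_1+\bt)$ slice by slice gives
\[
 \ehr(\Kb_2;n)-Vn^d\ =\ X_n(\bt)-Y_n(\bt)+n^k\sum_{z\in\ZZ}A\!\left(\tfrac zn\right)+Z_n\,,
\]
where $Z_n$ is the sum of the discrepancies of the slices of $n\Kb_2$ at the integral heights
$z\ge ns_0$. The first three terms on the right are $o(n^{d-2})$, by~\eqref{eq:generic} and
by~\eqref{eq:quadrature} with $j=3$. The heights $z\le n(h-\eta)$ contribute at most
$0.01\,c_0n^{d-2}$ to $Z_n$ in absolute value. By Lemma~\ref{lem:margin} and~\eqref{eq:sumkappa}, the
remaining heights contribute between $(\frac14-o(1))\,c_0n^{d-2}$ and
$(\frac34+o(1))\,c_0n^{d-2}$. This proves~\eqref{eq:excess}.
\end{proof}

\section{Switches}\label{sec:switches}

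By Proposition~\ref{prop:base}, the body $n\Kb_2$ has too many lattice points, but the excess is
smaller than the number of lattice points on its cap. We now show that these points can be
removed one at a time.

Let $g$ be a smooth function on $\RR^k$ with compact support. Replacing the upper boundary $u$ by
$u-g$ lowers the number of lattice points in the $n$th dilate by
\[
 e_g(n)\ \coloneqq\ \sum_{\by\in\ZZ^k}\Bigl(\left\lfloor n\,u\!\left(\tfrac{\by}{n}\right)\right\rfloor
 -\left\lfloor n\,u\!\left(\tfrac{\by}{n}\right)-n\,g\!\left(\tfrac{\by}{n}\right)\right\rfloor\Bigr)\,.
\]
We write $[\,m\mid n\,]$ for $1$ if $m$ divides $n$ and for $0$ otherwise.

\begin{lemma}\label{lem:switch}
Let $\ba\in\QQ^k$ and $\eps>0$. For all sufficiently small $w>0$, the closed ball
$\Bb\subseteq\RR^k$ with center $\ba$ and radius $w$ has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
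\item\label{it:shadow} For every $n\ge1$, at most $\eps\,n^{d-2}$ rational points
$\bb\in\Bb\setminus\{\ba\}$ satisfy $\den(\bb)\mid n$.
\item\label{it:effect} There is a smooth function $g_0$, supported in the interior of $\Bb$ and
with $\int g_0=0$, such that every sufficiently small positive multiple $g$ of $g_0$ satisfies
\begin{alignat*}{2}
 e_g(n)\ &=\ [\,\den(\ba)\mid n\,] &\qquad&\text{for }n\le\den(\ba)\,,\\
 \bigl|\,e_g(n)-[\,\den(\ba)\mid n\,]\,\bigr|\ &\le\ \eps\,n^{d-2} &&\text{for all }n\ge1\,.
\end{alignat*}
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, implied constants may depend on $k$, $N$, and $\ba$, but not on $w$, $g$, or $n$. We
assume $w\le1$ and put $\xi\coloneqq w^2/N$. Choose a smooth function $\gamma$ on $\RR$, supported in
$(-\xi,\xi)$, with
\[
 \gamma(0)>0\qquad\text{and}\qquad\int_0^\infty\gamma(\rho)\,\rho^{k/2-1}\,d\rho=0\,.
\]
Then $g(\bx')\coloneqq\gamma(\frac1N|\bx'-\ba|^2)$ has integral zero. After multiplying $\gamma$ by a
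small positive number, we may assume $|\gamma'|,|\gamma''|\le\frac12$. The map
$\rho\mapsto\rho+\gamma(\rho)$ then has a smooth increasing inverse $\beta$ with
$|\beta'|,|\beta''|\le4$. It satisfies $\beta(s)=s$ for $s\ge\xi$ and $\beta(s)<0$ for $s\le0$.

We slice parallel to the tangent plane of the paraboloid at $(\ba,u(\ba))$. Let
\[
 \ell(\bx)\coloneqq h+\tfrac1N|\ba|^2-\tfrac2N\langle\ba,\bx'\rangle-x_d\,,
 \qquad\text{so that}\qquad
 u(\bx')-x_d=\ell(\bx)-\tfrac1N|\bx'-\ba|^2.
\]
On the hyperplane $\ell=s$, we therefore have
\begin{equation}\label{eq:slices}
\begin{aligned}
 x_d\le u(\bx')\quad&\Longleftrightarrow\quad|\bx'-\ba|^2\le Ns\,,\\
 x_d\le u(\bx')-g(\bx')\quad&\Longleftrightarrow\quad|\bx'-\ba|^2\le N\beta(s)\,.
\end{aligned}
\end{equation}
The two conditions differ only for $0\le s\le\xi$, and then both radii are at most $w$.

Let $\Lambda\coloneqq\{\by\in\ZZ^k:\frac2N\langle\ba,\by\rangle\in\ZZ\}$, and let $j$ be its index in
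$\ZZ^k$. The values of $\ell$ on $\frac1n\ZZ^d$ form a coset $\Sigma_n$ of $\frac1{jn}\ZZ$, which has
$O(1+nw^2)$ elements in $[0,\xi]$. For each $s\in\Sigma_n$, the projection $\bx\mapsto\bx'$ maps
$\{\bx\in\frac1n\ZZ^d:\ell(\bx)=s\}$ bijectively onto a coset of $\frac1n\Lambda$. Applying~\eqref{eq:bg}
to both balls in~\eqref{eq:slices}, we obtain
\begin{equation}\label{eq:effect}
 e_g(n)\ =\ \frac{\omega N^{k/2}n^k}{j}\sum_{s\in\Sigma_n}A(s)
 \ +\ O\!\left((1+nw^2)\bigl(1+(nw)^{k-2}\bigr)\right),
\end{equation}
where $A(s)\coloneqq\max(s,0)^{k/2}-\max(\beta(s),0)^{k/2}$. The function $A$ is $C^2$ and supported
in $[0,\xi]$, with $|A''|=O(\xi^{k/2-2})$. Computing the volume between the two graphs by
slices shows that $\omega N^{k/2}\int A=\int g=0$. So by~\eqref{eq:quadrature}, the first term
in~\eqref{eq:effect} is $O(n^{k-1}w^{k-2})$.

The points counted in~\ref{it:shadow} correspond to points of $\frac1n\ZZ^d$ on the spheres
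$|\bx'-\ba|^2=Ns$, $\ell=s$, with $s\in\Sigma_n\cap[0,\xi]$. By the remark following~\eqref{eq:bg},
their number is also bounded by the error term in~\eqref{eq:effect}. Since $k-1=d-2$, both this
number and $|e_g(n)|+1$ are at most
\[
 C\,n^{d-2}\left(\left(n^{-1}+w^2\right)\left(n^{2-k}+w^{k-2}\right)+w^{k-2}\right)
\]
for a constant $C$ independent of $w$, $g$, and $n$. Choose $n_1\ge\den(\ba)$ such that this is at
most $\eps\,n^{d-2}$ for all $n>n_1$ and all small $w$.

It remains to consider $n\le n_1$. For small $w$, the ball $\Bb$ contains no point of
$\bigcup_{n\le n_1}\frac1n\ZZ^k$ other than $\ba$. This settles~\ref{it:shadow}. It also shows that
$e_g(n)=0$ if $n\ba\notin\ZZ^k$, and that otherwise
$e_g(n)=\lfloor n\,u(\ba)\rfloor-\lfloor n\,u(\ba)-n\gamma(0)\rfloor$. If $\gamma(0)>0$ is small enough,
then for all $n\le n_1$ this difference is $1$ when $n\,u(\ba)\in\ZZ$ and $0$ otherwise. Hence
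$e_g(n)=[\,\den(\ba)\mid n\,]$ for all $n\le n_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:model} and Proposition~\ref{prop:base}. We work in the coordinates of $\Kb_1$.
This is harmless, because the affine unimodular map is now fixed and all later perturbations of
$\Kb_1$ are as small as we like. We will prove the theorem with $c\coloneqq0.04\,c_0$.

\emph{Installing the switches.} List the points of $\Omega\cap\QQ^k$ in order of nondecreasing
$\den$; each value occurs finitely often. We run through this list and select points
$\ba_1,\ba_2,\dots$, together with closed balls $\Bb_i$ centered at them. A point is skipped if it
lies in one of the balls chosen so far. Otherwise it becomes the next $\ba_i$, and we apply
Lemma~\ref{lem:switch} to it with
\[
 \eps_i\ \coloneqq\ 2^{-i}\cdot0.01\,c_0\,.
\]
We take the ball $\Bb_i$ so small that it lies in $\Omega$ and misses $\Bb_1,\dots,\Bb_{i-1}$. We take
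the function $g_i$ of Lemma~\ref{lem:switch}\ref{it:effect} so small that its $C^{i+2}$-norm is at most
$2^{-i}\delta$, where $\delta>0$ is a small constant. We call $\ba_i$ a \Def{switch}, and we write
$n_i\coloneqq\den(\ba_i)$ and $e_i\coloneqq e_{g_i}$.

For any set $S$ of indices, the series $\sum_{i\in S}g_i$ converges in every $C^j$-norm. Its sum is a
smooth function with $C^2$-norm at most $\delta$ and integral zero, and it vanishes outside $\Omega$.
Let $\Kb_S$ be obtained from $\Kb_2$ by replacing its upper boundary $u$ over $\Omega$ with
$u-\sum_{i\in S}g_i$. If $\delta$ is small, then for every $S$ the set $\Kb_S$ is a round body of volume
$V$ close to $\Kb_2$. The $g_i$ have disjoint supports, so $\ehr(\Kb_S;n)$ equals
$\ehr(\Kb_2;n)-\sum_{i\in S}e_i(n)$. Since $e_i(n)=0$ for $n_i>n$ and $e_i(n)=1$ for $n_i=n$, this
reads
\begin{equation}\label{eq:triangular}
 \ehr(\Kb_S;n)\ =\ \ehr(\Kb_2;n)-\sum_{i\in S,\ n_i<n}e_i(n)-\left|\{i\in S:\ n_i=n\}\right|.
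\end{equation}

\emph{Counting the switches.} The number of $\ba\in\Omega\cap\QQ^k$ for which $\den(\ba)$ is a proper
divisor of $n$ is at most $\sum_{m\mid n,\,m<n}\bd(m)$. By~\eqref{eq:supply} and $d-2\ge8$, for large $n$
\begin{equation}\label{eq:divisors}
 \sum_{m\mid n,\ m<n}\bd(m)\ \le\ 1.15\,(\zeta(8)-1)\,c_0n^{d-2}+O(n)\ \le\ 0.005\,c_0n^{d-2}.
\end{equation}
A point with $\den(\ba)=n$ that is not a switch lies in some $\Bb_i\setminus\{\ba_i\}$. By
Lemma~\ref{lem:switch}\ref{it:shadow}, there are at most $\sum_i\eps_in^{d-2}\le0.01\,c_0n^{d-2}$ such
points. Together with~\eqref{eq:supply}, this gives for large $n$
\begin{equation}\label{eq:enough}
 \left|\{i:\ n_i=n\}\right|\ \ge\ (0.85-0.005-0.01)\,c_0n^{d-2}\ =\ 0.835\,c_0n^{d-2}.
\end{equation}

\emph{Setting the switches.} Let $f$ be given. Choose $n_0$ such that $|f(n)-Vn^d|\le c\,n^{d-2}$ and
the estimates \eqref{eq:excess}, \eqref{eq:divisors}, and~\eqref{eq:enough} hold for all $n\ge n_0$. We
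put no index with $n_i<n_0$ into $S$. Now let $n\ge n_0$, and suppose we have decided which indices
with $n_i<n$ belong to $S$. Whatever these decisions were, Lemma~\ref{lem:switch}\ref{it:effect}
and~\eqref{eq:divisors} give
\[
 -0.01\,c_0n^{d-2}\ \le\sum_{i\in S,\ n_i<n}e_i(n)\ \le\ 0.015\,c_0n^{d-2}.
\]
Hence, by~\eqref{eq:excess}, the integer
\[
 x_n\ \coloneqq\ \ehr(\Kb_2;n)-\sum_{i\in S,\ n_i<n}e_i(n)-f(n)
\]
satisfies
\[
 0\ <\ 0.23-0.015-0.04\ \le\ \frac{x_n}{c_0n^{d-2}}\ \le\ 0.77+0.01+0.04\ <\ 0.835\,.
\]
By~\eqref{eq:enough}, we can put exactly $x_n$ of the indices with $n_i=n$ into $S$. This defines $S$
recursively, and~\eqref{eq:triangular} shows that $\ehr(\Kb_S;n)=f(n)$ for all $n\ge n_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
For (i), apply Theorem~\ref{thm:main} to any body of volume $V$. For (ii), note that bodies of
rational volume $V$ are dense, and that $\lfloor Vn^d\rfloor$ is then a quasipolynomial. For (iii),
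take a round body $\Kb$ with $\ehr(\Kb;n)=n^d+1$ for $n\ge n_0$, and put $\Lb\coloneqq n_0\Kb$ and
$W\coloneqq n_0^d$.
\end{proof}

\begin{remark}
The bodies $\Kb_S$ form an uncountable family that does not depend on $f$; only the setting $S$
does. The proof also shows that no single $n$ is affected by more than finitely many switches.
This is special to integral dilates: a dent at a point of large denominator is seen by real
dilates of bounded size whenever it meets a ray through a short lattice vector.
\end{remark}

\section{The Plane}\label{sec:plane}

In the plane, a curved arc passes near too few rational points for a construction like ours. We
make this precise with a theorem of Vaughan--Velani~\cite{vaughanvelani}, in the inhomogeneous form
due to Beresnevich--Vaughan--Velani~\cite{bvv}. We need only the following special case, in which
$\|\cdot\|$ is the distance to the nearest integer. Let $H$ be smooth with $H''\ne0$ on a compact
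interval $I$, and fix $\theta\in\RR$ and $C>0$. Then
\begin{equation}\label{eq:bvv}
 \left|\left\{(a,q)\in\ZZ^2:\ 1\le q\le Q,\ \tfrac aq\in I,\
 \left\|q\,H\!\left(\tfrac aq\right)-\theta\right\|\le CQ^{-2/3}\right\}\right|\ =\ O\!\left(Q^{4/3}\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Put $E(n)\coloneqq\ehr(\Kb;n)-Vn^2$. Let $h$ be the support function of $\Kb$, and let $R(\bxi)$ be the
radius of curvature at the boundary point with outer normal $\bxi$. Fix a smooth function $W\ge0$
supported in $[1,2]$ with $\int W=1$, and let $\theta\coloneqq h(1,0)$. We will show that
\[
 S_M\ \coloneqq\ \frac1M\sum_{n}W\!\left(\frac nM\right)\frac{E(n)}{\sqrt n}\,\cos(2\pi n\theta)
\]
has a negative limit as $M\to\infty$. This implies $E(n)\ne o(\sqrt n)$.

Let $\psi$ be a smooth even probability density supported in the unit disk, and let
$\delta\coloneqq M^{-2/3}$. Define $E_\delta(n)$ like $E(n)$, but with the indicator function of $n\Kb$
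convolved with $\delta^{-2}\psi(\cdot/\delta)$. Then $|E(n)-E_\delta(n)|$ is at most the number of lattice
points within distance $\delta$ of $n\,\partial\Kb$. Covering $\partial\Kb$ by finitely many graphs and
applying~\eqref{eq:bvv}, we find
\[
 \sum_{M\le n\le2M}|E(n)-E_\delta(n)|\ =\ O\!\left(M^{4/3}\right).
\]
So replacing $E$ by $E_\delta$ changes $S_M$ by $O(M^{-1/6})$. Poisson summation and the stationary
phase formula for the Fourier transform of $\Kb$~\cite{herz,hlawka} give
\[
 \frac{E_\delta(n)}{\sqrt n}\ =\ \sum_{\bxi\in\ZZ^2\setminus\{\bzero\}}a(\bxi)\,\widehat\psi(\delta\bxi)\,
 \cos\left(2\pi n\,h(\bxi)-\tfrac{3\pi}4\right)+O\!\left(\tfrac1n\right),
 \qquad a(\bxi)\coloneqq\frac{\sqrt{R(\bxi)}}{\pi|\bxi|^{3/2}}\,.
\]
Therefore $S_M=\sum_{\bxi\ne\bzero}a(\bxi)\,\widehat\psi(\delta\bxi)\,T_M(\bxi)+o(1)$, where
\[
 T_M(\bxi)\ \coloneqq\ \frac1M\sum_nW\!\left(\frac nM\right)
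 \cos\left(2\pi n\,h(\bxi)-\tfrac{3\pi}4\right)\cos(2\pi n\theta)\,.
\]
For fixed $\bxi$, we have $\widehat\psi(\delta\bxi)\to1$, and $T_M(\bxi)$ tends to $-\frac1{2\sqrt2}$ times the
number of signs $\pm$ for which $h(\bxi)\pm\theta\in\ZZ$. All of these limits are nonpositive, and the one
for $\bxi=(1,0)$ is negative.

It remains to justify passing to the limit term by term. We claim that the terms with
$Y\le|\bxi|<2Y$ add up to $O(Y^{-1/6})$ in absolute value, uniformly in $M$ and $Y\ge1$. Summing over
dyadic $Y$ then completes the argument. If $Y>M$, the claim follows from
$\widehat\psi(\delta\bxi)=O((\delta Y)^{-2})=O(Y^{-2/3})$. So let $Y\le M$. Since $W$ is smooth,
\[
 T_M(\bxi)\ =\ O\Bigl(\sum_\pm\bigl(1+M\,\|h(\bxi)\pm\theta\|\bigr)^{-2}\Bigr).
\]
On the sector $|\xi_2|\le\xi_1$ we have $h(\bxi)=\xi_1H(\xi_2/\xi_1)$ with $H(s)\coloneqq h(1,s)$, and
$H''>0$ because $\Kb$ is round. The three other sectors are analogous. By~\eqref{eq:bvv}, only
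$O(Y^{4/3})$ of our vectors $\bxi$ satisfy $\|h(\bxi)\pm\theta\|\le Y^{-2/3}$ for some sign, and they
contribute $O(Y^{4/3}\cdot Y^{-3/2})$. For the others $T_M(\bxi)=O(Y^{-2/3})$, so they contribute
$O(Y^2\cdot Y^{-3/2}\cdot Y^{-2/3})$. This proves the claim.

Finally, $E(n)=o(n)$ by the upper bound in~\eqref{eq:classical}. If $\ehr(\Kb;n)$ were eventually a
quasipolynomial, then $E(n)$ would be bounded, which we have just excluded.
\end{proof}

\section{Real Dilations}\label{sec:real}

When the origin is an interior point, the real counting function records the exact moment at which
each lattice point enters $\lambda\Kb$. This makes it rigid. The following lemma is due to
Thurston~\cite{thurston} for norms; see also~\cite{delasalle}. We include a proof because we do not
assume symmetry.

\begin{lemma}\label{lem:thurston}
Let $\varphi\colon\RR^d\to\RR$ be convex and positively homogeneous with $\varphi(\ZZ^d)\subseteq\ZZ$. Then
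$\varphi$ is the maximum of finitely many integral linear forms.
\end{lemma}

\begin{proof}
Only finitely many integral linear forms are bounded above by $\varphi$. So it suffices to find, for
each primitive $\bb_1\in\ZZ^d$, such a form that agrees with $\varphi$ at $\bb_1$. Extend $\bb_1$ to a basis
$\bb_1,\dots,\bb_d$ of $\ZZ^d$, put $\varphi_0\coloneqq\varphi$, and define
\[
 \varphi_i(\by)\ \coloneqq\ \lim_{n\to\infty}\bigl(\varphi_{i-1}(n\bb_i+\by)-n\,\varphi_{i-1}(\bb_i)\bigr).
\]
The sequence is nonincreasing in $n$ and bounded below by $-\varphi_{i-1}(-\by)$. Hence $\varphi_i$ is
convex, positively homogeneous, integer-valued on $\ZZ^d$, and at most $\varphi_{i-1}$. By induction on
$i$, it satisfies $\varphi_i(\by+s\bb_j)=\varphi_i(\by)+s\,\varphi_{j-1}(\bb_j)$ for all $j\le i$ and $s\in\RR$.
Thus $\varphi_d$ is the desired form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
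(i) One direction is Linke's theorem~\cite{linke}, after rescaling $\lambda$. Conversely, suppose that
$\realehr(\Kb;\lambda)$ is a quasipolynomial of degree $D$ and period $q>0$ for $\lambda\ge\lambda_0$. Let
$\varphi(\bx)\coloneqq\min\{\lambda\ge0:\bx\in\lambda\Kb\}$. The jump of the counting function at $\lambda$ is
\[
 J(\lambda)\ \coloneqq\ \left|\{\bx\in\ZZ^d:\ \varphi(\bx)=\lambda\}\right|
 \ =\ \lim_{\delta\downarrow0}\bigl(\realehr(\Kb;\lambda)-\realehr(\Kb;\lambda-\delta)\bigr).
\]
For fixed $\lambda\in(\lambda_0,\lambda_0+q]$, the function $j\mapsto J(\lambda+jq)$ on $\ZZ_{\ge0}$ is a pointwise
limit of polynomials of degree at most $D$, so it is such a polynomial itself. If it is not
identically zero, then it is nonzero for some $j\le D$. Therefore every value of $\varphi$ on $\ZZ^d$ is
congruent modulo $q$ to a value that is at most $\lambda_0+(D+1)q$. There are only finitely many of
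these, say $m$.

For $\bx\in\ZZ^d$, two of the values $0,\varphi(\bx),2\varphi(\bx),\dots,m\varphi(\bx)$ are congruent modulo $q$,
so $m!\,\varphi(\bx)\in q\ZZ$. By Lemma~\ref{lem:thurston}, $\frac{m!}q\varphi$ is the maximum of finitely many
integral linear forms. Hence $\frac q{m!}\Kb=\{\frac{m!}q\varphi\le1\}$ is a rational polytope.

(ii) Let $\Lb\subseteq\RR^{d-1}$ and $W$ be as in Corollary~\ref{cor:poly}(iii). For $\alpha\in\{0,1\}$, put
\[
 \Kb\ \coloneqq\ \{(s\bx,s):\ \bx\in\Lb,\ \alpha\le s\le2\}\ \subseteq\ \RR^d.
\]
This convex body has the round body $2\Lb$ as a face, so it is not a polytope. We have
$\bzero\in\partial\Kb$ for $\alpha=0$ and $\bzero\notin\Kb$ for $\alpha=1$. Let $\Phi$ be the polynomial with
$\Phi(-1)=0$ and $\Phi(n)-\Phi(n-1)=Wn^{d-1}+1$. Counting lattice points by height gives
\[
 \realehr(\Kb;\lambda)\ =\ \Phi\left(\lfloor2\lambda\rfloor\right)-\Phi\left(\lceil\alpha\lambda\rceil-1\right),
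\]
which is a quasipolynomial of period $1$.
\end{proof}

\begin{example}
The assumption in Theorem~\ref{thm:real}(i) is needed even for polygons. For irrational $\alpha$, let
$\Kb\coloneqq\conv\{(0,0),(\alpha,1),(\alpha+1,1)\}$. No multiple of $\Kb$ is rational, but~\eqref{eq:interval} gives
$\realehr(\Kb;\lambda)=1+\frac12\lfloor\lambda\rfloor(\lfloor\lambda\rfloor+1)$.
\end{example}

We close with three questions. First, what is the least dimension in which a round body can have
an Ehrhart polynomial? By Theorem~\ref{thm:plane} and Corollary~\ref{cor:poly}, it lies between $3$ and
$10$. Second, can such a body have a real-analytic boundary? Our dents are compactly supported, so
they give no information here. Third, if the counting function of a round body is a
quasipolynomial, then its coefficient of $n^{d-1}$ vanishes by~\eqref{eq:classical}, and
Theorem~\ref{thm:main} allows any sufficiently small coefficient of $n^{d-2}$. Is the latter coefficient
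bounded in terms of the volume and the dimension?

\begin{thebibliography}{99}

\bibitem{bbkv}
V.~Baldoni, N.~Berline, M.~K\"oppe, and M.~Vergne, \emph{Intermediate sums on polyhedra: computation and
real Ehrhart theory}, Mathematika \textbf{59} (2013), 1--22.

\bibitem{ber}
M.~Beck, S.~Elia, and S.~Rehberg, \emph{Rational Ehrhart theory}, arXiv:2110.10204.

\bibitem{bentkusgoetze}
V.~Bentkus and F.~G\"otze, \emph{On the lattice point problem for ellipsoids}, Acta Arith. \textbf{80}
(1997), 101--125.

\bibitem{bvv}
V.~Beresnevich, R.~C. Vaughan, and S.~Velani, \emph{Inhomogeneous Diophantine approximation on planar
curves}, Math. Ann. \textbf{349} (2011), 929--942.

\bibitem{caochen}
Y.~Cao and B.~Chen, \emph{Ehrhart quasi-polynomials of rational polytopes by real dilations},
arXiv:2605.10514.

\bibitem{chamizo}
F.~Chamizo, \emph{Lattice points in bodies of revolution}, Acta Arith. \textbf{85} (1998), 265--277.

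\bibitem{chamizopastor}
F.~Chamizo and C.~Pastor, \emph{Lattice points in elliptic paraboloids}, Publ. Mat. \textbf{63} (2019),
343--360.

\bibitem{cgls}
D.~Cristofaro-Gardiner, T.~X. Li, and R.~P. Stanley, \emph{Irrational triangles with polynomial Ehrhart
functions}, Discrete Comput. Geom. \textbf{61} (2019), 227--246.

\bibitem{delasalle}
M.~de~la Salle, \emph{On norms taking integer values on the integer lattice}, C. R. Math. Acad. Sci. Paris
\textbf{354} (2016), 611--613.

\bibitem{ehrhart}
E.~Ehrhart, \emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. Paris
\textbf{254} (1962), 616--618.

\bibitem{freyerhofstaetter}
A.~Freyer and G.~C. Hofst\"atter, \emph{Counting lattice points in translations: uniqueness and existence
results}, arXiv:2610.26523.

\bibitem{grosswald}
E.~Grosswald, \emph{Representations of Integers as Sums of Squares}, Springer, New York, 1985.

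\bibitem{haasemcallister}
C.~Haase and T.~B. McAllister, \emph{Quasi-period collapse and $\mathrm{GL}_n(\ZZ)$-scissors congruence in
rational polytopes}, Contemp. Math. \textbf{452} (2008), 115--122.

\bibitem{hardy}
G.~H. Hardy, \emph{On the representation of a number as the sum of any number of squares, and in particular
of five}, Trans. Amer. Math. Soc. \textbf{21} (1920), 255--284.

\bibitem{herz}
C.~S. Herz, \emph{Fourier transforms related to convex sets}, Ann. of Math. (2) \textbf{75} (1962), 81--92.

\bibitem{hlawka}
E.~Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I}, Monatsh. Math. \textbf{54} (1950), 1--36.

\bibitem{ikkn}
A.~Ivi\'c, E.~Kr\"atzel, M.~K\"uhleitner, and W.~G. Nowak, \emph{Lattice points in large regions and related
arithmetic functions: recent developments in a very classic topic}, Elementare und analytische
Zahlentheorie, Franz Steiner Verlag, Stuttgart, 2006, pp.~89--128.

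\bibitem{jarnik}
V.~Jarn\'ik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926), 500--518.

\bibitem{kendall}
D.~G. Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. Oxford Ser.
\textbf{19} (1948), 1--26.

\bibitem{linke}
E.~Linke, \emph{Rational Ehrhart quasi-polynomials}, J. Combin. Theory Ser. A \textbf{118} (2011), 1966--1978.

\bibitem{mcallisterwoods}
T.~B. McAllister and K.~M. Woods, \emph{The minimum period of the Ehrhart quasi-polynomial of a rational
polytope}, J. Combin. Theory Ser. A \textbf{109} (2005), 345--352.

\bibitem{plagne}
A.~Plagne, \emph{A uniform version of Jarn\'ik's theorem}, Acta Arith. \textbf{87} (1999), 255--267.

\bibitem{royer}
T.~Royer, \emph{Reconstruction of rational polytopes from the real-parameter Ehrhart function of its
translates}, preprint, 2017.

\bibitem{thurston}
W.~P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986),
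no.~339, 99--130.

\bibitem{vaughanvelani}
R.~C. Vaughan and S.~Velani, \emph{Diophantine approximation on planar curves: the convergence theory},
Invent. Math. \textbf{166} (2006), 103--124.

\end{thebibliography}

\end{document}
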